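\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\oX}{\overline{X}}
\newcommand{\tO}{\widetilde{O}}

\begin{document}
\title{Spoke subfactors have bounded supertransitivity}
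\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, with finitely many exceptions, the spoke graphs which are principal graphs of irreducible subfactors of index greater than 4 lie in six explicit families. In particular, the supertransitivity of these subfactors is bounded by an absolute constant, independent of the index and of the number of arms.

The main tool is an obstruction which applies to every finite tree. Each nontrivial Galois twist of the spectral measure of the principal graph must have mean exactly 2.
\end{abstract}

\section{Introduction}

A \underline{spoke graph} is a finite tree with exactly one vertex of valence at least 3. We name such a graph by the lengths of its arms, with exponents for repetitions. Many of the known exceptional subfactors have a spoke principal graph. Examples are the Haagerup subfactor $3^3$, the extended Haagerup subfactor $7\,3^2$ \cite{BMPS}, the subfactor $4^3\,2$ \cite{MP}, and Izumi's series $2^a\,1$ and $3^a$ \cite{Izu01}.

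Bigelow-Penneys \cite{BP} showed that a spoke principal graph leads to jellyfish relations. Morrison-Penneys \cite{MP} and Penneys-Peters \cite{PP} turned this into a method for constructing subfactors. That method starts from a given graph, and it leaves open which spoke graphs can occur. The main result of this article answers this question up to a finite set and the existence problem within three known families.

\begin{thm*}
With finitely many exceptions, a spoke graph which is the principal graph of an irreducible subfactor of index greater than 4 is one of
$$
1^a,\qquad 2^a,\qquad 3^a\,1,\qquad\qquad 2^a\,1,\qquad 3^a,\qquad 3^a\,1^2 .
$$
Every exception is at least 4-supertransitive. In particular, there is an absolute bound on the supertransitivity of such subfactors.
\end{thm*}

\begin{rem*}
The first three families have indices $a$, $a+1$ and $a+2$. Each occurs infinitely often, for sharply 1-, 2- and 3-transitive permutation groups respectively. The last three contain the Izumi-Xu, Haagerup, and Goodman-de la Harpe-Jones $3311$ subfactors. Without the requirement of unitarity, infinitely many of the fusion categories underlying $2^a\,1$ and $3^a$ were recently constructed in \cite{RW,Hua,GSY}.

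We do not decide which members of the last three families exist, and we do not compute the exceptional set. It contains $4^3\,2$ and $7\,3^2$. Unlike \cite{BP}, we do not allow multiple edges at the central vertex.
\end{rem*}

The motivation is Jones' question of whether supertransitivity is bounded above index 4, apart from Temperley-Lieb. The largest known value, 7, is attained by a spoke graph. Earlier finiteness results rest on the cyclotomicity of the index. Asaeda-Yasuda \cite{AY} treated the graphs $(4j+3)\,3^2$, and Calegari-Morrison-Snyder \cite{CMS} treated the translates of any fixed graph. The closest result to ours is due to Calegari-Guo \cite{CGuo}, who proved finiteness for spoke graphs with a \emph{fixed} number of arms. We use their theorem, and our task is to let the number of arms, and hence the index, tend to infinity.

For this we need a different obstruction. Let $x_0$ be the index, and let $\sum_x w(x)\delta_x$ be the spectral measure at $\star$ of the squared adjacency matrix. Irreducibility says that $\sum_x w(x)x=1$.

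\begin{thm*}
If the principal graph of an irreducible subfactor is a finite tree, then
$$
\sum_x w(\sigma x)\,x=2
$$
for every $\sigma\in\Gal(\overline{\Q}/\Q)$ with $\sigma x_0\neq x_0$.
\end{thm*}

The left side is a multiplicity in a Galois conjugate of the unit object of the Drinfeld center, and we evaluate it using the Euler characteristic of the graph. The argument builds on Ostrik's work on formal codegrees \cite{Ost09,Ost15} and on Jones' counting of annular consequences \cite{Jon01}. Deducing information about the center from fusion rules and Galois symmetry is an idea used in \cite{MW,GM,GSch}.

\subsection{Outline}

Section \ref{sec:Background} collects background on spectral measures and the center. In Section \ref{sec:Galois}, we prove the obstruction for trees, and we relate supertransitivity to the primes dividing the global dimension. Section \ref{sec:Spectrum} describes the spectrum of a spoke graph.

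In Section \ref{sec:Short}, we show that supertransitivity at most 3 leads to the six families. Sections \ref{sec:Few} and \ref{sec:Many} treat higher supertransitivity, according to whether the number of arms is polynomially bounded in the supertransitivity. The graphs $4^a\,2$ need a separate argument, given in Section \ref{sec:Last}, where we finish the proof.

\section{Background}\label{sec:Background}

\begin{nota}
Throughout, $N\subset M$ is an irreducible finite depth subfactor with standard bimodule $X$. Its even parts are $\cC_+$ and $\cC_-$, with unit objects $1_\pm$. The even vertices of the principal graph $\Gamma$ are the simple objects of $\cC_+$, and $\star=1_+$. We omit tensor product symbols. The letter $\sigma$ always denotes an element of $\Gal(\overline{\Q}/\Q)$.

The quantum integers are the polynomials in $\lambda$ given by $[0]=0$, $[1]=1$ and $[r+1]=\lambda[r]-[r-1]$. We write $x=\lambda^2$. If $\lambda=2\cos\theta$, then $[r]=\sin r\theta/\sin\theta$.
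\end{nota}

\subsection{The spectral measure}

Let $\Delta$ be the square of the adjacency matrix of $\Gamma$, restricted to the even vertices. It is right multiplication by $X\oX$ on the fusion algebra of $\cC_+$. Let $\Sigma$ be its spectrum. The \underline{weight} $w(x)$ is the squared norm of the projection of $\star$ to the $x$-eigenspace. Thus the multiplicity of $1_+$ in a polynomial $p(X\oX)$ is $\sum_x w(x)p(x)$.

The trace on the fusion algebra is faithful, so $w(x)>0$ for all $x\in\Sigma$. Since $\Delta$ is an integer matrix, $\sigma(w(x))=w(\sigma x)$. The largest eigenvalue is $x_0=[M:N]$. It is simple, and $w(x_0)=1/D$, where $D$ is the global dimension of $\cC_+$. We set
$$
K=\Q(x_0),\qquad h=[K:\Q],
$$
and we let $\Omega$ be the set of Galois conjugates of $x_0$.

\subsection{The center}

Let $\cZ$ be the center of the multifusion category generated by $X$. It is a unitary modular category, equivalent to the centers of both $\cC_+$ and $\cC_-$ \cite{Mug}. An object $W=W_+\oplus W_-$ of $\cZ$ has a unitary half-braiding $e_X\colon W_+X\to XW_-$. For $V\in\cC_\pm$, set $[W:V]=\dim\Hom(W_\pm,V)$.

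Let $S$ be the unitary $S$-matrix of $\cZ$, and let $T$ be the diagonal matrix of twists $t_W$. Then $S$ is symmetric, $S_{W,1}=\dim(W)/D$, and $(ST)^3=S^2$ is charge conjugation. The fusion algebra of $\cC_\pm$ acts on $\Hom(1_\pm,W)$ by encircling, and we write $\chi_W$ for the character. Sums over $W$ run over the simple objects of $\cZ$.

\begin{fact}\label{fact:Center}\mbox{}
\begin{enumerate}[(1)]
\item {\rm\cite{Mug,ENO}} The induced object $I(1_+)=\bigoplus_W[W:1_+]W$ has underlying object $\bigoplus_Y Y\overline{Y}$, where $Y$ runs over the simple objects with $Y1_+=Y$. Its summands have twist 1.
\item {\rm\cite{NS10,Ost15}} The nonzero spaces $\Hom(1_\pm,W)$ are the irreducible modules of the fusion algebra of $\cC_\pm$, each occurring once. For self-dual $V\in\cC_\pm$,
\begin{equation}\label{eq:Fourier}
\chi_W(V)=\sum_{W'}S_{W,W'}[W':V],\qquad [W:V]=\sum_{W'}S_{W,W'}\chi_{W'}(V).
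\end{equation}
\item {\rm\cite{CGan,ENO}} The entries of $S$ are cyclotomic, and each $\sigma$ permutes the columns of $S$ up to sign.
\item {\rm\cite{NS07}} The trace $\nu_\ell(V)$ of the rotation on $\Hom(1_+,V^{\otimes\ell})$ is $\sum_W [W:V]\,t_W^\ell\, S_{W,1}$.
\item {\rm\cite{BNRW}} A prime divides the order of $T$ if and only if it divides the norm of $D$.
\end{enumerate}
\end{fact}

Equation \eqref{eq:Fourier} is the case of the $SL_2(\Z)$-equivariance of generalized Frobenius-Schur indicators which exchanges the indices $(1,0)$ and $(0,1)$.

\section{Galois twists of the spectral measure}\label{sec:Galois}

\subsection{Conjugates of the unit object}

\begin{prop}\label{prop:Twist}
For each $\sigma$, there is a simple $W_\sigma\in\cZ$ with $S_{W,W_\sigma}=\sigma(S_{W,1})$ for all $W$. It satisfies $[W_\sigma:1_\pm]=1$ and $\dim W_\sigma=w(\sigma x_0)/w(x_0)$, and
\begin{equation}\label{eq:Twist}
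[W_\sigma:p(X\oX)]=\sum_{x\in\Sigma}w(\sigma x)\,p(x)\qquad\text{for all }p\in\Z[x].
\end{equation}
If $\sigma x_0\neq x_0$, then $W_\sigma\neq1$. The field $K$ is abelian and contains every weight.
\end{prop}
\begin{proof}
By Fact \ref{fact:Center}(3), $\sigma(S_{W,1})=\epsilon S_{W,W_\sigma}$ for some simple $W_\sigma$ and some sign $\epsilon$. By \eqref{eq:Fourier},
$$
\epsilon[W_\sigma:1_\pm]=\sigma\Big(\sum_W S_{W,1}[W:1_\pm]\Big)=1,
$$
so $\epsilon=1$. Taking $W=1$ gives the dimension of $W_\sigma$.

Let $a_W(x)$ be the multiplicity of $x$ as an eigenvalue of $X\oX$ on $\Hom(1_+,W)$. The second formula in \eqref{eq:Fourier}, applied to the unit object, gives $w(x)=\sum_W S_{W,1}a_W(x)$. Applying $\sigma$ gives $w(\sigma x)=\sum_W S_{W,W_\sigma}a_W(x)$. The same formula, applied to $W_\sigma$, now gives \eqref{eq:Twist}.

Since $x_0=\sum_W S_{W,1}[W:X\oX]$, the field $K$ is abelian, and $W_\sigma=1$ implies $\sigma x_0=x_0$. Finally, if $\sigma x_0=x_0$, then $\dim W_\sigma=1$, so $(W_\sigma)_+=1_+$. Then \eqref{eq:Twist} shows that $\sigma$ fixes every weight.
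\end{proof}

\subsection{The obstruction for trees}

\begin{lem}\label{lem:Annular}
Let $g\in\cC_+$ and $g'\in\cC_-$ be invertible, and let $\beta\colon gX\to Xg'$ be unitary. If $W\in\cZ$ is simple, then
$$
[W:gX\oX]\geq[W:g]+[W:g'],
$$
unless $W$ is isomorphic to $g\oplus g'$ with $e_X=\beta$.
\end{lem}
\begin{proof}
The maps $f\mapsto f\otimes 1_X$ and $f'\mapsto\beta^{-1}(1_X\otimes f')e_X$ embed $\Hom(W_+,g)$ and $\Hom(W_-,g')$ in $\Hom(W_+X,gX)$, which has dimension $[W:gX\oX]$. Suppose nonzero $f,f'$ have the same image. Then
$$
f^*f\otimes1_X=e_X^*(1_X\otimes f'^*f')e_X .
$$
So $f^*f\oplus f'^*f'$ commutes with the half-braiding for $X$, and hence for every object, since $X$ generates. As $W$ is simple, this endomorphism is a nonzero scalar. Thus $f\oplus f'$ is an isomorphism which carries $e_X$ to $\beta$.
\end{proof}

\begin{thm}\label{thm:Tree}
Suppose $\Gamma$ is a tree and $\sigma x_0\neq x_0$. Then
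\begin{equation}\label{eq:Tree}
\sum_{x\in\Sigma}w(\sigma x)\,x=2 .
\end{equation}
In particular, $w(x)\leq 2/x_0$ for all $x\in\Omega$.
\end{thm}
\begin{proof}
By Fact \ref{fact:Center}(1), $[I(1_+):1_+]$ and $[I(1_+):1_-]$ are the numbers of even and odd vertices of $\Gamma$. Also $[I(1_+):X\oX]=\sum_{Y\in\cC_+}\dim\End(\overline{Y}X)$ is the number of edges. Since $\Gamma$ is a tree,
$$
\sum_W[W:1_+]\Big([W:X\oX]-[W:1_+]-[W:1_-]\Big)=-1 .
$$
The unit object contributes $-1$. All other terms are nonnegative by Lemma \ref{lem:Annular}, so they vanish. Hence $[W_\sigma:X\oX]=2$, and \eqref{eq:Twist} gives \eqref{eq:Tree}. The last claim follows by keeping only the term $x=x_0$.
\end{proof}

\begin{ex}
For the Haagerup graph $3^3$, the eigenvalues $(5\pm\sqrt{13})/2$ have weights $(13\mp3\sqrt{13})/78$, and the eigenvalues $2$ and $0$ have weight $1/3$. Exchanging the first two weights gives mean $4/3+2/3=2$.
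\end{ex}

\subsection{Small primes}

For near-group categories, the indicators $\nu_\ell$ with $\ell$ prime to the order of $T$ were computed in \cite{SWY}. We compare such indicators with their values in Temperley-Lieb.

\begin{prop}\label{prop:Primes}
Suppose $x_0>4$ and the subfactor is $(n-1)$-supertransitive. Let $r\geq2$ be even, and let $\ell$ be a prime with $\ell r\leq 2(n-1)$. Then at least one of the following holds.
\begin{enumerate}[(1)]
\item For some $\sigma$ with $\sigma x_0\neq x_0$, we have $\sum_x w(\sigma x)\,[r+1](x)=1$.
\item The exponent of $\ell$ in $N_{K/\Q}(D)$ is at least $h/2$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $V$ be the image of the Jones-Wenzl projection $f^{(r)}$. Its class is the polynomial $[r+1]$ evaluated at $X\oX$. By supertransitivity, $\Hom(1_+,V^{\otimes\ell})$ has a basis of Temperley-Lieb diagrams in which no strand has both ends on one projection. The rotation permutes this basis. It fixes only the diagram in which each projection sends $r/2$ strands to each side. Hence $\nu_\ell(V)=1$.

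Suppose $\ell\nmid N_{K/\Q}(D)$. By Fact \ref{fact:Center}(5), we may choose $\sigma$ with $\sigma(t_W^\ell)=t_W$ for all $W$. Let $v=([W:V])_W$. By Fact \ref{fact:Center}(1) and (2), $v=Su$ with $Tu=u$. Since $STS=T^{-1}ST^{-1}$, we get $STv=T^{-1}v$. Applying $\sigma$ to Fact \ref{fact:Center}(4) gives
$$
1=(STv)_{W_\sigma}=[W_\sigma:V].
$$
As $V$ does not contain $1_+$, we have $\sigma x_0\neq x_0$, and (1) holds.

Now suppose $\ell\mid N_{K/\Q}(D)$. Each $D/\sigma(D)=\dim W_\sigma$ is an algebraic integer, so the ideal $(D)$ is Galois invariant, as in \cite{Ost09}. Thus every prime of $K$ above $\ell$ divides $D$.

The dimensions $d_Y$ of the even vertices are algebraic integers in $K$. They form an eigenvector of $\Delta$, which is orthogonal to its nontrivial Galois conjugates. So for $\alpha$ in the inverse different of $K$,
$$
\alpha D=\sum_Y\Tr_{K/\Q}(\alpha d_Y)\,d_Y
$$
is an algebraic integer. Hence the different divides $D$. If $e$ is the ramification index of $\ell$, each prime above $\ell$ therefore divides $D$ to order at least $\max(1,e-1)\geq e/2$. This gives (2).
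\end{proof}

\section{The spectrum of a spoke graph}\label{sec:Spectrum}

\begin{assumption}\label{assume:Spoke}
For the rest of the article, $\Gamma$ is a spoke graph and $x_0>4$.
\end{assumption}

\begin{nota}
Let $\Gamma$ have $k$ arms, of lengths $m_1-1,\dots,m_k-1$, and let $k_m$ be the number of $i$ with $m_i=m$. The vertex $\star$ is the end of the first arm. We set $n=m_1$, so the supertransitivity is $n-1$. The end of arm $i$ has dimension $[n]/[m_i]\geq1$, so $m_i\leq n$. We call an arm \underline{long} if $m_i=n$, and \underline{short} otherwise.

For $\theta\in\frac{\pi}{m}\Z\cap(0,\frac\pi2]$, set $u_m(\theta)=4\sin^2\theta/m$, except that $u_m(\pi/2)=2/m$. These are the weights of the path with $m-1$ vertices:
$$
g_m(x):=\frac{[m-1]}{\lambda[m]}=\sum_\theta\frac{u_m(\theta)}{x-4\cos^2\theta},\qquad \sum_\theta u_m(\theta)=1 .
$$
We identify $\theta\in[0,\pi/2]$ with $x=4\cos^2\theta$.
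\end{nota}

\begin{defn}
An angle $\theta$ is a \underline{pole} if $m_i\theta\in\pi\Z$ for some $i$, and a \underline{mode} if $n\theta\in\pi\Z$. The \underline{order} of $\theta\in\pi\Q$ is the denominator of $\theta/\pi$. An eigenvalue in $\Sigma$ is \underline{accidental} if it is neither a pole nor an element of $\Omega$. We set
$$
R(\theta)=\sum_{i=1}^k(\cot\theta-\cot m_i\theta)-2\cot\theta .
$$
\end{defn}

\begin{lem}\label{lem:Spectrum}\mbox{}
\begin{enumerate}[(1)]
\item Every $x\in\Sigma\setminus\{x_0\}$ is $4\cos^2\theta$ with $\pi/n\leq\theta\leq\pi/2$. If $x\notin\Omega$, then $\theta\in\pi\Q$ has order at most $n$.
\item A mode $\theta\in(0,\pi/2]$ has weight $u_n(\theta)(1-1/F_\theta)$, where $F_\theta=\sum_{i:\,m_i\theta\in\pi\Z}n/m_i$. The other poles have weight zero. If $\theta$ has order $n$, then $F_\theta=k_n$.
\item If $i\neq j$ and $\gcd(m_i,m_j)\geq3$, then $\gcd(m_i,m_j)$ divides $n$.
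\item If $\theta$ is not a pole, then $\theta\in\Sigma$ if and only if $R(\theta)=0$. In this case
\begin{equation}\label{eq:Weight}
\frac{\epsilon}{w(\theta)}=[n]^2+\sum_i c_i^2\sum_{r=1}^{m_i-1}[r]^2,\qquad c_i=\frac{[n]}{[m_i]},
\end{equation}
where $\epsilon=2$, except that $\epsilon=1$ for $\theta=\pi/2$.
\item The nonzero eigenvalues which are not poles are the roots of $\sum_i g_{m_i}(x)=1$. With $z=\lambda^2$,
\begin{equation}\label{eq:Resolvent}
\sum_{x\in\Sigma}\frac{w(x)}{z-x}=g_n(z)+\frac{1}{z[n]^2\big(1-\sum_i g_{m_i}(z)\big)} .
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
Deleting the central vertex leaves paths of norm at most $2\cos(\pi/n)$, so interlacing gives the first part of (1). If $x\notin\Omega$, all its conjugates lie in $[0,4]$, so $\theta\in\pi\Q$ by Kronecker's theorem. If the order is $j$, then $\pi/j\in\Sigma$, so $j\leq n$.

A $\lambda$-eigenvector of $\Gamma$ takes values $c_i[1],c_i[2],\dots$ along arm $i$, starting from its end. Its central value is $c_i[m_i]$ for every $i$. The equation at the center says that $\sum_i c_i[m_i-1]$ is $\lambda$ times this value. Away from the poles, this gives (4) and the first part of (5). The factor $\epsilon$ accounts for $\pm\lambda$.

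At a pole, the central value is zero. The eigenvectors are then supported on the arms with $m_i\theta\in\pi\Z$, subject to one condition $\sum\pm c_i=0$. Such an arm has squared norm $c_i^2m_i/(2\sin^2\theta)$. Projecting $\star$ to this space gives (2). If $m=\gcd(m_i,m_j)\geq3$, then $\pi/m$ gives a nonzero eigenvalue. It has positive weight, so it is a mode. This proves (3).

Finally, taking the Schur complement at the central vertex shows that the diagonal entry at $\star$ of the resolvent of $\Gamma$ is
$$
\frac{[n-1]}{[n]}+\frac1{[n]^2}\Big(\lambda-\sum_i\frac{[m_i-1]}{[m_i]}\Big)^{-1}.
$$
Dividing by $\lambda$ gives \eqref{eq:Resolvent}.
\end{proof}

The function $\sum_i g_{m_i}$ has positive residues. So the equation in (5) has one root between any two consecutive poles, and the further root $x_0$. Counting the angles of order at most $n$, we get
\begin{equation}\label{eq:Degree}
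h\leq 1+\tfrac12\sum_{j=3}^n\varphi(j)\leq\frac{n(n-1)}4\qquad(n\geq4).
\end{equation}
Since $xg_m(x)=1+[m-2]/[m]$, we also have, uniformly in $n$,
\begin{equation}\label{eq:Index}
k\leq x_0=k+1-\frac{k_2}{k}+O(1/k).
\end{equation}

\begin{lem}\label{lem:Accidental}
If there is an accidental eigenvalue of order $j$, then $m_i\equiv1\pmod j$ for all but at most 26 arms.
\end{lem}
\begin{proof}
No $m_i$ is divisible by $j$, so we may assume $j\geq3$. For $j\nmid m$, let $v_m$ be the vector with entries $\cot(\pi am/j)$ for $a\in(\Z/j)^\times$. All conjugates of our eigenvalue are eigenvalues, so
$$
\sum_i(v_1-v_{m_i})=2v_1 .
$$
Apply M\"obius inversion to $\sum_{a=1}^{j-1}\csc^2(\pi a/j)=(j^2-1)/3$. This shows that the mean square of the entries of $v_m$ is $\frac{j'}3\prod_{p\mid j'}(1+\frac1p)-1$, where $j'=j/\gcd(j,m)$. Hence $\|v_m\|\leq\|v_1\|$, and therefore
$$
\langle v_1,v_1-v_m\rangle\geq\tfrac12\|v_1-v_m\|^2 .
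$$
If $m\not\equiv1\pmod j$, the entries of $v_1-v_m$ at $a=\pm1$ have absolute value at least $\cot(\pi/j)-\cot(2\pi/j)\geq j/(2\pi)$. So each such arm contributes at least $j^2/(4\pi^2)$ to $2\|v_1\|^2<2j^2/3$. There are fewer than $8\pi^2/3<27$ of them.
\end{proof}

\section{Supertransitivity at most three}\label{sec:Short}

\begin{thm}\label{thm:Short}
If $n\leq4$, then $\Gamma$ is one of $1^a$, $2^a$, $2^a\,1$, $3^a$, $3^a\,1$, $3^a\,1^2$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:Spectrum}(1), all eigenvalues outside $\Omega$ are integers. Summing \eqref{eq:Tree} over the nontrivial elements of $\Gal(K/\Q)$, and adding $\sum w(x)x=1$, gives
\begin{equation}\label{eq:Average}
w(\Omega)\Tr_{K/\Q}(x_0)+h\sum_{x\notin\Omega}w(x)x=2h-1 .
\end{equation}

If $n=2$, there is nothing to prove. If $n=3$, suppose $\Gamma=2^a1^b$ with $b\geq1$. Then $x_0$ is a root of $x^2-(a+b+1)x+b$. The other root lies in $(0,1)$, so $h=2$. We have $w(1)=1-1/a$ and $w(\Omega)=1/a$. Now \eqref{eq:Average} reads $(a+b+1)+2(a-1)=3a$, so $b=1$.

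If $n=4$, then $\Gamma=3^a2^b1^c$, with $b\leq1$ by Lemma \ref{lem:Spectrum}(3). The modes have weights
$$
w(2)=\frac12\Big(1-\frac1a\Big),\qquad w(0)=\frac12\Big(1-\frac1{a+2c}\Big).
$$
The remaining weight is $(a+c)/(a(a+2c))$.

Suppose $b=0$. Then $x_0$ is a root of $x^2-(a+c+2)x+(a+2c)$. The other root lies in $(0,2)$, and it equals 1 exactly when $c=1$. If $c\neq1$, then $h=2$, and \eqref{eq:Average} reads
$$
(a+c)(a+c+2)=(a+2)(a+2c).
$$
This simplifies to $c^2=2c$. So $c\in\{0,1,2\}$.

Suppose $b=1$. Then $x_0$ is a root of a monic cubic $Q$ with trace $a+c+4$, whose other roots are $x_1=1+u$ and $x_2=1-v$ with $0<u,v<1$. These are not integers, so $h=3$. Now \eqref{eq:Average} simplifies to $c^2-2(a+1)c=a^2-a$. Since $k\geq3$, this forces $c\geq2$. Then $x_0>a+3$, so
$$
x_0=a+c+1+\frac a{x_0-2}+\frac1{x_0-1}<a+c+2 .
$$
Comparing with the trace gives $u>v$. By \eqref{eq:Resolvent}, $w(x)=(x-1)/(x(x-2)Q'(x))$ on $\Omega$. Hence
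$$
\frac{w(x_1)}{w(x_2)}=\frac{u(1-v^2)(x_0-x_2)}{v(1-u^2)(x_0-x_1)}>1 .
$$
On the other hand, subtract the equations \eqref{eq:Tree} for the two generators of $\Gal(K/\Q)$. The result says that the three points $(x_i,w(x_i))$ are collinear. Since $x_2<x_1<x_0$, we get $w(x_0)>w(x_1)$. This contradicts $\dim W_\sigma\geq1$.
\end{proof}

\section{Spoke graphs with few arms}\label{sec:Few}

\begin{thm}\label{thm:Few}
Fix $C>0$. There is no sequence of principal graphs as in Assumption \ref{assume:Spoke} with $k\to\infty$ and $k\leq n^C$.
\end{thm}

Suppose there is such a sequence. Then $n\to\infty$. The next two lemmas hold for all sufficiently late terms.

\begin{lem}\label{lem:LargeDegree}
We have $h\geq\sqrt n/2$.
\end{lem}
\begin{proof}
If $k_n\geq2$, the weight of the mode $\pi/n$ generates $\Q(\cos(2\pi/n))$. By Proposition \ref{prop:Twist}, $h\geq\varphi(n)/2\geq\sqrt n/2$.

Suppose $k_n=1$. Let $P\geq n-1$ be the number of poles in $(0,\pi)$, and let $J$ be the set of orders $j\geq3$ of accidental eigenvalues. The equation $\sum_i g_{m_i}=1$ has at least $P/2$ roots, so
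$$
2h\geq P-\sum_{j\in J}\varphi(j).
$$
A short arm with $m_i\mid n$ or $m_i=2$ has $m_i\leq n/2$. By Lemma \ref{lem:Spectrum}(3), any other short arm has at least $\max(2,m_i/2-1)\geq m_i/3$ poles in $(0,\pi)$ which belong to no other arm. So $\sum_i m_i\leq n+kn/2+3P$. By Lemma \ref{lem:Accidental},
$$
(k-26)\sum_{j\in J}\varphi(j)\leq\sum_i\sum_{j\mid m_i-1}\varphi(j)\leq n+\frac{kn}2+3P .
$$
Thus $\sum_{j\in J}\varphi(j)\leq(\frac12+o(1))P$, and $h\geq(\frac14-o(1))n$.
\end{proof}

\begin{lem}\label{lem:WeightBound}
There is a constant $C'$ such that $w(x)\geq n^{-C'}$ for all $x\in\Omega\setminus\{x_0\}$.
\end{lem}
\begin{proof}
Let $\eta$ be the distance from the corresponding angle $\theta$ to the nearest pole, and suppose $\eta<1/n^2$. Distinct poles are at least $\pi/n^2$ apart. For the arms having the nearest pole, the terms $\cot m_i\theta$ have a common sign and absolute value at least $1/(2n\eta)$. The other terms of $R(\theta)$ add up to $O(kn^2)$. Since $R(\theta)=0$, we get $1/\eta=O(kn^3)$. This bound also holds if $\eta\geq1/n^2$. So $c_i=O(kn^3)$ for all $i$, and \eqref{eq:Weight} gives the result.
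\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Few}]
Let $r$ be the least even integer with $[r+1](x_0)>(r+2)n^{C'}$. Since $x_0\to\infty$, we have $r=O(\log n)$. On $[0,4]$ we have $|[r+1]|\leq r+1$. So if $\sigma x_0\neq x_0$, then
$$
\sum_x w(\sigma x)[r+1](x)\geq n^{-C'}[r+1](x_0)-(r+1)>1 .
$$
Thus alternative (2) of Proposition \ref{prop:Primes} holds for every prime $\ell\leq2(n-1)/r$. By Chebyshev's estimate for the product of these primes,
$$
\frac1h\log N_{K/\Q}(D)\geq\frac{cn}{\log n}
$$
for some constant $c>0$.

On the other hand, $D\leq kn\,x_0^{n-1}$, so $\log D=O(n\log n)$. The other conjugates of $D$ are at most $n^{C'}$ by Lemma \ref{lem:WeightBound}. By Lemma \ref{lem:LargeDegree}, the left side above is $O(\sqrt n\log n)$. This is a contradiction.
\end{proof}

\section{Spoke graphs with many arms}\label{sec:Many}

\begin{thm}\label{thm:Many}
Consider a sequence of principal graphs as in Assumption \ref{assume:Spoke}, with $n\geq5$ and $k/n^c\to\infty$ for every $c$. Then all but finitely many terms have the form $4^a\,2$.
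\end{thm}

It suffices to show that every such sequence has a subsequence of this form, so we pass to subsequences freely. The proof has five steps.

\begin{nota}
We write $\tO(t)$ for a quantity which is $O(n^ct)$ with absolute constants. Thus $\tO(1/k)\to0$. We set $K_n=\Q(\cos(2\pi/n))$.
\end{nota}

Since $n\geq5$, there is an even vertex of dimension $[5]$, so $w(x_0)=O(k^{-4})$.

\subsection{Heavy and light conjugates}

\begin{step}\label{step:Modes}
We have $k/k_n=\tO(1)$ and $K_n\subseteq K$. The order of each accidental eigenvalue divides $n-1$, and the accidental eigenvalues have total weight at most $1/k+\tO(k^{-2})$.
\end{step}
\begin{proof}
By Theorem \ref{thm:Tree} and \eqref{eq:Degree}, $w(\Omega)=\tO(1/k)$. An accidental $\theta$ has order at most $n$, so $|c_i|\geq|\sin n\theta|\geq1/n$ for all $i$. By \eqref{eq:Weight}, its weight is $\tO(1/k)$. Lemma \ref{lem:Spectrum}(2) now gives
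\begin{equation}\label{eq:Deficit}
\sum_{\text{modes }\theta}\frac{u_n(\theta)}{F_\theta}=w(\Omega)+w(\text{accidental})=\tO(1/k).
\end{equation}
The term $\theta=\pi/n$ shows that $k/k_n=\tO(1)$. In particular, $k_n>26$. So the weight of $\pi/n$ generates $K_n$, and $K_n\subseteq K$.

Let $L$ be the least common multiple of the accidental orders. By Lemma \ref{lem:Accidental}, $L$ divides $n-1$, and all but at most $26n$ arms have $m_i\equiv1\pmod L$. At an accidental $\theta$, such an arm has $c_i=\pm1$, and it contributes $(m_i-1)/(2\sin^2\theta)\geq L/(2\sin^2\theta)$ to \eqref{eq:Weight}. Hence $w(\theta)\leq u_L(\theta)/(k-26n)$. Summing over $\theta$ gives the last claim.
\end{proof}

Let $H=\Gal(K/K_n)$. We call a conjugate $\sigma x_0\neq x_0$ \underline{heavy} if $\sigma|_K\in H$, and \underline{light} otherwise.

\begin{step}\label{step:Heavy}
A heavy conjugate has weight $1/x_0+\tO(k^{-2})$. A light conjugate has weight $\tO(k^{-2})$.
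\end{step}
\begin{proof}
Write \eqref{eq:Tree} as $\sum_x w(x)\sigma^{-1}(x)=2$. We have $\sigma^{-1}(x)\in[0,4]$ unless $x=\sigma x_0$. Suppose $\sigma^{-1}$ raises $n$-th roots of unity to the power $b$. By \eqref{eq:Deficit},
$$
x_0w(\sigma x_0)=2-\sum_{\text{modes }\theta}u_n(\theta)(2+2\cos2b\theta)+\tO(1/k).
$$
The result follows from
\begin{equation}\label{eq:PathSum}
\sum_\theta u_n(\theta)\,2\cos2b\theta=\frac2n\sum_{j=0}^{n-1}\Big(1-\cos\frac{2\pi j}n\Big)\cos\frac{2\pi bj}n=
\begin{cases}-1&b\equiv\pm1\pmod n\\0&\text{else.}\end{cases}
\end{equation}
\end{proof}

We will also use a limiting form of \eqref{eq:Resolvent}. Suppose $n$ is constant and $k_m/k\to\kappa_m$ for each $m$. Then $\kappa_n>0$ by Step \ref{step:Modes}. By Lemma \ref{lem:Spectrum}(3), $\kappa_m=0$ unless $m\mid n$ or $m=2$. Set $G=\sum_m\kappa_mg_m$. Let $\xi$ be a real number which is not a mode, and let $U$ be a sufficiently small disk around it. Integrating \eqref{eq:Resolvent} around $\partial U$ gives
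\begin{equation}\label{eq:Limit}
k\,w(U)\longrightarrow\Res_{z=\xi}\frac{-1}{z[n]^2G(z)} .
\end{equation}

\subsection{When $\pi/(n-1)$ is not an eigenvalue}

In this subsection, we assume that $\pi/(n-1)\notin\Sigma$ for every term, and we derive a contradiction.

\begin{step}\label{step:First}
There is a heavy conjugate with angle $\theta_1$ satisfying $\frac\pi n<\theta_1<\frac{\pi}{n-1}+\tO(1/k)$. Moreover,
\begin{equation}\label{eq:LongArms}
\frac{k_n}k\leq\frac{4\sin^2(\pi/(n-1))}{n-1}+\tO(1/k),
\end{equation}
and $n\in\{5,6,8,10,12\}$.
\end{step}
\begin{proof}
As $\theta$ decreases to $\pi/n$, we have $R(\theta)\to-\infty$. If some $m_i=n-1$, then $R(\theta)\to+\infty$ as $\theta$ increases to $\pi/(n-1)$. Otherwise, put $\theta=\pi/(n-1)+3n/k_n$. There each long arm contributes at least $3n/k_n$ to $R$, and each short arm contributes positively, so $R(\theta)>0$. In either case we get a zero $\theta_1$ in the stated range. The only angle of order at most $n$ in that range is $\pi/(n-1)$. So $\theta_1$ belongs to $\Omega$.

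We claim that $1/w(\theta_1)=\tO(k)$. If $m_i\neq n-1$, then $c_i=\tO(1)$. By Lemma \ref{lem:Spectrum}(3), at most one arm has $m_i=n-1$. For that arm, put $c=|c_i|$ and $\eta=\pi-(n-1)\theta_1\in(0,\pi/n)$. Each long arm contributes $-1/(c\sin\theta_1)$ to $R(\theta_1)=0$. Hence
$$
\frac c2\leq\cot\eta\leq\cot\theta_1+\frac{k}{c\sin\theta_1}.
$$
So $c^2=\tO(k)$, and the claim follows from \eqref{eq:Weight}. By Step \ref{step:Heavy}, $\theta_1$ is heavy.

The function $\sum_{r=1}^{n-1}[r]^2$ decreases on $(0,\pi/(n-1)]$, and it equals $(n-1)/(2\sin^2\theta)$ at the right endpoint. Keeping only the long arms in \eqref{eq:Weight}, and using $kw(\theta_1)=1+\tO(1/k)$, gives \eqref{eq:LongArms}.

The sum of $u_n(\theta)$ over the modes of order $n$ is at least $(\varphi(n)-1)/n$, since the primitive $n$-th roots of unity add up to at most 1. There are $|H|-1$ heavy conjugates. So \eqref{eq:Deficit} and Steps \ref{step:Modes} and \ref{step:Heavy} give
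$$
\frac{\varphi(n)-1}{n}\cdot\frac{k}{k_n}\leq|H|+\tO(1/k).
$$
By \eqref{eq:Degree}, $|H|=2h/\varphi(n)\leq n(n-1)/(2\varphi(n))$. Combining this with \eqref{eq:LongArms}, we get
$$
\varphi(n)(\varphi(n)-1)\leq\frac{2\pi^2n^2}{(n-1)^2}+o(1).
$$
For $n\geq7$ the right side is eventually less than 30. Hence $\varphi(n)\leq4$.
\end{proof}

\begin{step}\label{step:Five}
None of these five values of $n$ is possible.
\end{step}
\begin{proof}
We may assume that $n$ is constant, that $k_m/k\to\kappa_m$, and that $4\cos^2\theta_1$ tends to a limit
$$
\xi_1\in\Big[4\cos^2\frac\pi{n-1},\,4\cos^2\frac\pi n\Big].
$$
An accidental order is a proper divisor of $n-1$, so it is 2 or 3. Thus all accidental eigenvalues are rational.

Let $1\neq\sigma\in H$. It fixes every eigenvalue outside $\Omega$, and it permutes the light conjugates. Subtract $\sum w(x)x=1$ from \eqref{eq:Tree}. By Step \ref{step:Heavy}, all terms other than $x=x_0$ and $x=\sigma^{-1}x_0$ are $O(k^{-2})$, so
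$$
1=\sum_{x\in\Omega}\big(w(\sigma x)-w(x)\big)x=x_0w(\sigma x_0)-\frac{\sigma^{-1}x_0}{x_0}+O(k^{-2}).
$$
Therefore
$$
\sum_{x\in\Sigma}\big(w(\sigma x)-w(x)\big)x^2=x_0^2w(\sigma x_0)+O(1/k)=x_0+\sigma^{-1}x_0+O(1/k).
$$
The left side is an integer by \eqref{eq:Twist}. Using \eqref{eq:Index}, we conclude:
\begin{equation}\label{eq:Congruence}
\text{every limit of heavy conjugates lies in }\kappa_2+\Z .
\end{equation}

Suppose $\kappa_2=0$. Then $\xi_1$ is an integer, which excludes $n=8,10,12$. If $n=5$, then $\kappa_5=1$, contradicting \eqref{eq:LongArms}. If $n=6$, then $\theta_1\to\pi/6$. As $\kappa_6>0$, this forces $R(\theta_1)/k\to-\infty$, a contradiction.

Suppose $\kappa_2>0$. We have $\kappa_2<1$ since $\kappa_n>0$. By Lemma \ref{lem:Accidental}, there are no accidental eigenvalues. Write $G(z)=\sum_p r_p/(z-p)$, where $p$ runs over the set consisting of the modes and 0. Then
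$$
r_p>0,\qquad\sum_p r_p=1,\qquad\sum_p r_pp=1-\kappa_2,\qquad\sum_p p\in\Z .
$$
So $G$ has $s=\lfloor(n-1)/2\rfloor$ simple zeros, interlacing its poles. Their sum is $\sum p-\sum r_pp$, which lies in $\kappa_2+\Z$. By \eqref{eq:Limit}, each zero is a limit of heavy conjugates, so it lies in $\kappa_2+\Z$ too. Hence $s\leq4$ and $(s-1)\kappa_2\in\Z$.

This excludes $n=5,6,12$. If $n=8$, then $\kappa_2=1/2$, but $3.2<\xi_1<3.5$. If $n=10$, then $\kappa_2\in\{1/3,2/3\}$, but $3.5<\xi_1<3.65$. Both contradict \eqref{eq:Congruence}.
\end{proof}

\subsection{When $\pi/(n-1)$ is an eigenvalue}

We may now assume that $\pi/(n-1)\in\Sigma$ for every term. It is not a mode, so it is accidental. The following step completes the proof of Theorem \ref{thm:Many}.

\begin{step}
Along a subsequence, $\Gamma=4^a\,2$.
\end{step}
\begin{proof}
At $\theta=\pi/(n-1)$, the long arms contribute zero to $R(\theta)=0$. Each short arm contributes at least $\cot\theta-\cot2\theta>\frac12\cot\theta$. So there are between one and three short arms.

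By \eqref{eq:Weight}, an angle $\theta$ of order $n-1$ has weight $u_{n-1}(\theta)/k+\tO(k^{-2})$. These weights are distinct and lie in $K$. Hence $K_{n-1}\subseteq K$.

Suppose $n\geq6$. On $[0,4]$, the polynomial
$$
\sum_{r=1}^5[r]^2=3+(x-1)^3+(x^2-3x+1)^2
$$
has minimum strictly greater than 2. By \eqref{eq:Weight}, $kw(x)$ is bounded by a constant less than 1 on $\Omega$. So there are no heavy conjugates, and $K=K_n$. As $K_{n-1}\cap K_n=\Q$, we get $K_{n-1}=\Q$, so $n=7$.

We may therefore assume that $n$ is constantly 5 or 7. Then $G=g_n$, and the function in \eqref{eq:Limit} is $g_{n-1}-g_n$. Its residue at each $\theta\in\frac\pi{n-1}\Z\cap(0,\frac\pi2]$ is $u_{n-1}(\theta)$, which lies strictly between 0 and 1. By Step \ref{step:Heavy}, the conjugates of $x_0$ cannot account for this weight. So each such $\theta$ is accidental, and in particular it is not a pole. Thus every short arm has $m_i$ prime to $n-1$, which means $m_i=n-2$. By Lemma \ref{lem:Spectrum}(3), there is just one short arm. With $a=k_n$, the equation for $x_0$ becomes
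\begin{equation}\label{eq:Last}
[n]=a[n-2].
\end{equation}

It remains to exclude $n=7$. The eigenvalues outside $\Omega$ are the modes and $0,1,3$. Take $\sigma$ nontrivial on $K=K_7$, and subtract $\sum w(x)x=1$ from \eqref{eq:Tree}. By \eqref{eq:PathSum}, the modes contribute $1-1/a$. So $x_0w(\sigma x_0)=1/a+O(a^{-2})$, that is, $a^2w(\sigma x_0)\to1$.

On the other hand, by \eqref{eq:Last} the short arm has $c_i=a$ at $x=\sigma x_0$. Hence \eqref{eq:Weight} gives
$$
a^2w(x)\leq\frac{2}{3+(x-1)^3}.
$$
As $a\to\infty$, $x$ approaches one of the zeros $(3\pm\sqrt5)/2$ of $[5]$. The right side is less than 1 at both, a contradiction.
\end{proof}

\section{The graphs $4^a\,2$}\label{sec:Last}

\begin{thm}\label{thm:4442}
If $\Gamma=4^a\,2$ with $a\geq2$, then $a=3$.
\end{thm}

Set $q=a+1$ and write $X\oX=1_+\oplus\rho$. By \eqref{eq:Last}, $d=\dim\rho$ satisfies $d^2=qd+1$. The ends of the long arms form the group $A$ of invertible objects. The even vertices are $g$ and $g\rho$ for $g\in A$, the central vertex $C$, and the end $Y$ of the short arm. Their dimensions are $1$, $d$, $ad$ and $a$. Hence $C$ and $Y$ are self-dual and fixed by $A$.

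\begin{lem}\label{lem:Dual}
For each $g\in A$, there is an invertible $g'\in\cC_-$ with $gX\cong Xg'$. The dual principal graph is also $4^a\,2$, and its invertible objects are the $g'$.
\end{lem}
\begin{proof}
By dimensions, each $\rho g$ has the form $g_1\rho$ with $g_1\in A$. So $\rho^2g=g_2\rho^2$ for some $g_2\in A$. Expanding $\rho^2=1_+\oplus\rho\oplus C$ shows that $g_2=g$ and $\rho g=g\rho$. Thus $X$ and $gX$ both define Q-systems on $1_+\oplus\rho$. As $\Hom(\rho,\rho^2)$ is one dimensional, this object has only one Q-system up to isomorphism \cite{GS}. Hence $gX\cong Xg'$ for an invertible $g'$.

Let $\rho'$ and $C'$ be the vertices of the dual graph at depths 2 and 4, and let $X_3$ be the vertex at depth 3. The odd vertices are $Xg'$, $X_3g'=gX_3$ and $YX$. We have
$$
\oX Xg'=g'\oplus\rho'g',\qquad \oX X_3g'=\rho'g'\oplus C'g'.
$$
The $\rho'g'$ are distinct, because the objects $X\rho'g'=gX\oplus gX_3$ are. Both $gX_3$ and $YX$ occur in $CX=XC'$, so they are adjacent to $C'$. In particular, $C'g'=C'$.

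Finally, $X\oX Y=YX\oX=Y\oplus C$, so $\End(\oX YX)$ has dimension 2. Thus $\oX YX$ is the sum of $C'$ and one simple object of dimension $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4442}]
We first show that $a$ is odd. Let $E=\sum_{g\in A}g$. The elements $E,Y,E\rho,C$ span a two-sided ideal in the fusion algebra of $\cC_+$. On this ideal, $X\oX$ has the four eigenvalues $1+d$, $1+d'$, $2$ and $0$, where $d'=q-d$. The corresponding characters are
$$
\begin{array}{c|cccc}
&E&Y&E\rho&C\\\hline
1&a&a&ad&ad\\
W_\sigma&a&a&ad'&ad'\\
U&a&-1&a&-1\\
V&a&-1&-a&1
\end{array}
$$
Here we label each character by its object of $\cZ$, as in Fact \ref{fact:Center}(2). All other irreducible characters vanish on the ideal. The eigenvalues 2 and 0 of $\Delta$ are simple, with weight $1/(2q)$. So the entries of $S$ in rows $U,V$ and columns $1,W_\sigma$ all equal $1/(2q)$.

Put $s=S_{U,U}+S_{U,V}$ and $t=S_{U,U}-S_{U,V}$. By \eqref{eq:Fourier},
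$$
[U:E]=a\Big(\frac1q+s\Big),\quad [U:Y]=\frac aq-s,\quad [U:E\rho]=a\Big(\frac12+t\Big),\quad [U:C]=\frac a2-t .
$$
So $[U:E]+a[U:Y]=a$. Since $[U:1_+]=1$, we must have $[U:Y]=0$, $[U:E]=a$ and $s=a/q$. The same argument for $V$ gives $S_{V,V}+S_{U,V}=a/q$, so $S_{V,V}=S_{U,U}$. Hence $[V:E\rho]=a(\frac12-t)$, and $t\leq\frac12$.

Encircling by $X$ and by $\oX$ gives maps between $\Hom(1_+,U)$ and $\Hom(1_-,U)$, whose composites are the actions of $X\oX$ and $\oX X$. So $U$ is also the object attached to the eigenvalue 2 of the dual graph. By Lemma \ref{lem:Dual}, the previous paragraph applies to $\cC_-$, and it gives $\sum_g[U:g']=a$. Lemma \ref{lem:Annular} gives $[U:g\rho]\geq[U:g']$ for each $g$. Therefore $[U:E\rho]\geq a$, so $t=\frac12$. Then $[U:C]=(a-1)/2$, and $a$ is odd.

As $d$ is irrational, $Y^2=E+(a-1)Y$. Thus $A$ and $Y$ generate a unitary near-group category with multiplicity $|A|-1$. Such a category exists only if $|A|+1$ is a prime power \cite{Sie,Izu17}. So $q$ is a power of 2.

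The weight of the mode $\pi/5$ generates $\Q(\sqrt5)$, and it lies in $K=\Q(\sqrt{q^2+4})$. Hence $(q/2)^2+1=5y^2$ for an integer $y$. If $8\mid q$, this is impossible modulo 8. So $q=4$.
\end{proof}

\begin{proof}[Proof of the main theorem]
By Theorem \ref{thm:Short}, it suffices to show that only finitely many graphs with $n\geq5$ occur. The index is cyclotomic by Proposition \ref{prop:Twist}. Calegari-Guo \cite{CGuo} proved that, for each $k$, only finitely many spoke graphs with $k$ arms have norm greater than 2 and cyclotomic squared norm. So an infinite sequence of distinct graphs must have $k\to\infty$.

After passing to a subsequence, $\log k/\log n$ is either bounded or tends to infinity. The first case contradicts Theorem \ref{thm:Few}. The second contradicts Theorems \ref{thm:Many} and \ref{thm:4442}.
\end{proof}

\begin{thebibliography}{BNRW16}
\small

\bibitem[AY09]{AY} M.~Asaeda and S.~Yasuda, \emph{On Haagerup's list of potential principal graphs of subfactors}, Comm. Math. Phys. \textbf{286} (2009).

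\bibitem[BMPS12]{BMPS} S.~Bigelow, S.~Morrison, E.~Peters, and N.~Snyder, \emph{Constructing the extended Haagerup planar algebra}, Acta Math. \textbf{209} (2012).

\bibitem[BP14]{BP} S.~Bigelow and D.~Penneys, \emph{Principal graph stability and the jellyfish algorithm}, Math. Ann. \textbf{358} (2014).

\bibitem[BNRW16]{BNRW} P.~Bruillard, S.-H.~Ng, E.~Rowell, and Z.~Wang, \emph{Rank-finiteness for modular categories}, J. Amer. Math. Soc. \textbf{29} (2016).

\bibitem[CG18]{CGuo} F.~Calegari and Z.~Guo, \emph{Abelian spiders and real cyclotomic integers}, Trans. Amer. Math. Soc. \textbf{370} (2018).

\bibitem[CMS11]{CMS} F.~Calegari, S.~Morrison, and N.~Snyder, \emph{Cyclotomic integers, fusion categories, and subfactors}, Comm. Math. Phys. \textbf{303} (2011).

\bibitem[CG94]{CGan} A.~Coste and T.~Gannon, \emph{Remarks on Galois symmetry in rational conformal field theories}, Phys. Lett. B \textbf{323} (1994).

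\bibitem[ENO05]{ENO} P.~Etingof, D.~Nikshych, and V.~Ostrik, \emph{On fusion categories}, Ann. of Math. \textbf{162} (2005).

\bibitem[GM17]{GM} T.~Gannon and S.~Morrison, \emph{Modular data for the extended Haagerup subfactor}, Comm. Math. Phys. \textbf{356} (2017).

\bibitem[GS19]{GSch} T.~Gannon and A.~Schopieray, \emph{Algebraic number fields generated by dimensions in fusion rings}, arXiv:1912.12260.

\bibitem[GSY26]{GSY} T.~Gannon, A.~Schopieray, and H.~Yadav, \emph{On Haagerup-Izumi fusion categories}, arXiv:2609.25185.

\bibitem[GS12]{GS} P.~Grossman and N.~Snyder, \emph{Quantum subgroups of the Haagerup fusion categories}, Comm. Math. Phys. \textbf{311} (2012).

\bibitem[Hua26]{Hua} T.-C.~Huang, \emph{Cyclic Haagerup-Izumi fusion categories at every odd order}, arXiv:2609.15986.

\bibitem[Izu01]{Izu01} M.~Izumi, \emph{The structure of sectors associated with Longo-Rehren inclusions II. Examples}, Rev. Math. Phys. \textbf{13} (2001).

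\bibitem[Izu17]{Izu17} M.~Izumi, \emph{A Cuntz algebra approach to the classification of near-group categories}, Proc. Centre Math. Appl. Austral. Nat. Univ. \textbf{46} (2017).

\bibitem[Jon01]{Jon01} V.~F.~R.~Jones, \emph{The annular structure of subfactors}, Monogr. Enseign. Math. \textbf{38} (2001).

\bibitem[MP15]{MP} S.~Morrison and D.~Penneys, \emph{Constructing spoke subfactors using the jellyfish algorithm}, Trans. Amer. Math. Soc. \textbf{367} (2015).

\bibitem[MW17]{MW} S.~Morrison and K.~Walker, \emph{The center of the extended Haagerup subfactor has 22 simple objects}, Internat. J. Math. \textbf{28} (2017).

\bibitem[M\"ug03]{Mug} M.~M\"uger, \emph{From subfactors to categories and topology II}, J. Pure Appl. Algebra \textbf{180} (2003).

\bibitem[NS07]{NS07} S.-H.~Ng and P.~Schauenburg, \emph{Frobenius-Schur indicators and exponents of spherical categories}, Adv. Math. \textbf{211} (2007).

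\bibitem[NS10]{NS10} S.-H.~Ng and P.~Schauenburg, \emph{Congruence subgroups and generalized Frobenius-Schur indicators}, Comm. Math. Phys. \textbf{300} (2010).

\bibitem[Ost09]{Ost09} V.~Ostrik, \emph{On formal codegrees of fusion categories}, Math. Res. Lett. \textbf{16} (2009).

\bibitem[Ost15]{Ost15} V.~Ostrik, \emph{Pivotal fusion categories of rank 3}, Mosc. Math. J. \textbf{15} (2015).

\bibitem[PP15]{PP} D.~Penneys and E.~Peters, \emph{Calculating two-strand jellyfish relations}, Pacific J. Math. \textbf{277} (2015).

\bibitem[RW26]{RW} D.~Radchenko and C.~Wheeler, \emph{Real quadratic fields and finite quantum dilogarithms I}, arXiv:2609.21892.

\bibitem[SWY26]{SWY} A.~Schopieray, Y.~Wang, and Z.~Yu, \emph{Stretched near-groups}, arXiv:2611.11240.

\bibitem[Sie03]{Sie} J.~Siehler, \emph{Near-group categories}, Algebr. Geom. Topol. \textbf{3} (2003).

\end{thebibliography}
\end{document}
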